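\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmN}{Theorem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Pic}{Pic}
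\DeclareMathOperator{\Ext}{Ext}

\title{Prescribed $p$-class field towers in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Embedding problems with $p$-group kernel over function fields of characteristic $p$ are known to be solvable with local conditions if one place is left free. We solve them over a finite constant field with prescribed inertia and decomposition groups at every ramified place, provided that the prescribed inertia generates the kernel. As an application, we prove a function field analogue of Ozaki's theorem in optimal form. For odd $p$, a finite $p$-group with generator rank $d$ and relation rank $r$ is the Galois group of a $p$-class field tower with $s$ split places if and only if $r-d\leq s-1$, and the base of the tower can be taken of degree $p$ over $\F_q(x)$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
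\tableofcontents

\section{Introduction}\label{sc:intro}

Throughout this article, $p$ is a prime number, and a function field means a global function field of characteristic $p$. Let $K$ be a function field and $\Sigma$ a non-empty finite set of places of $K$. We denote by $\T(K,\Sigma)$ the Galois group of the maximal unramified pro-$p$ extension of $K$ in which all places of $\Sigma$ split completely. The places of $\Sigma$ play the role of archimedean places, so $\T(K,\Sigma)$ is the analogue of the Galois group of the $p$-class field tower of a number field. If $\Sigma$ consists of one rational place, its abelianization is the $p$-part of $\Pic^0(K)$. The inverse problem for class field towers asks which groups occur.

We begin with what is known about this problem. For a pro-$p$ group $H$, put $d(H)=\dim H^1(H,\F_p)$ and $r(H)=\dim H^2(H,\F_p)$. These are the minimal numbers of generators and relations of $H$. The classical restriction on a tower group is the following form of an inequality of Shafarevich \cite{Sh}, in which $\#\Sigma-1$ is the unit rank.

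\begin{thmN}\label{intro shafarevich}
The group $\T=\T(K,\Sigma)$ satisfies $0\leq r(\T)-d(\T)\leq \#\Sigma-1$.
\end{thmN}

We recall the proof in Proposition \ref{pro:shafarevich}. In the other direction, there are existence theorems in which the unit rank is allowed to be large.

\begin{thmN}[Ozaki \cite{Oz}, Itoh \cite{It}]\label{intro ozaki}
Every finite $p$-group is the Galois group of the $p$-class field tower of some number field. It is also isomorphic to $\T(K,\Sigma)$ for some $K$ and some $\Sigma$.
\end{thmN}

These two theorems leave open whether Shafarevich's inequality is the only restriction once the unit rank is fixed. Our aim is to answer this question for function fields.

To construct an unramified extension, one has to solve an embedding problem with a local condition at every ramified place. Let $S$ be a non-empty finite set of places of $K$, and let $G_S$ be the Galois group of the maximal separable extension $K_S/K$ unramified outside $S$. For $w\in S$, put $G_w=\Gal(K_w^{\sep}/K_w)$ and let $I_w$ be its inertia subgroup. We fix embeddings $K_S\to K_w^{\sep}$, which give maps $G_w\to G_S$. We consider an exact sequence of finite groups and a surjective homomorphism
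\begin{equation}\label{eq:EP}
1\longrightarrow Z\longrightarrow E\longrightarrow \Delta\longrightarrow 1,\qquad \rho_0:G_S\longrightarrow\Delta,
\end{equation}
where $Z$ is a $p$-group.

\begin{thmN}[Harbater \cite{Ha}]\label{intro harbater}
Fix $w_0\in S$. For each $w\in S\setminus\{w_0\}$, let $\varphi_w:G_w\to E$ be a lift of $\rho_0|_{G_w}$. Then $\rho_0$ has a surjective lift $G_S\to E$ whose restriction to $G_w$ is conjugate to $\varphi_w$ for each $w\in S\setminus\{w_0\}$.
\end{thmN}

Theorem \ref{intro harbater} gives no control at $w_0$, and so it cannot produce unramified extensions by itself.

\begin{rem}\label{rem:history}
We add some comments on the earlier work.
\begin{enumerate}
\item Hajir--Maire--Ramakrishna \cite{HMR} made Ozaki's theorem effective, Maire--Sankara \cite{MS} gave a variant with split primes, and Kim \cite{Ki} lowered the degree of the number field. These results do not determine the least possible unit rank for a general group.
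\item Itoh's theorem extends a theorem of Perret \cite{Pe} on ideal class groups. It applies to all finite groups and to the full unramified extension, but its statement does not bound $\#\Sigma$ or the degree of $K$. For one split place the problem is more rigid: by Stichtenoth \cite{St}, there are finite abelian groups which are not the divisor class group of any global function field.
\item Sawin--Wood \cite{SW} study the distribution of unramified extensions of covers of the projective line over $\F_q$ as $q\to\infty$. They treat extensions of degree prime to $p$.
\item Tan \cite{Ta} solves embedding problems with $p$-group kernel and finitely many local conditions for the absolute Galois group, so that new places may ramify.
\end{enumerate}
\end{rem}

We now state our main results. We say that homomorphisms $\alpha,\beta:G_w\to E$ have \emph{the same type} if $\alpha(I_w)=\beta(I_w)$ and $\alpha(g)\in\beta(g)\beta(I_w)$ for all $g\in G_w$. Thus they have the same inertia group, the same decomposition group and the same Frobenius class. Our first result removes the free place from Theorem \ref{intro harbater}.

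\begin{thmA}[Theorem \ref{thm:main}]\label{intro A}
In the situation \eqref{eq:EP}, let $\varphi_w:G_w\to E$ be a lift of $\rho_0|_{G_w}$ for every $w\in S$. Let $T\subset S$, and assume that the groups $\varphi_v(I_v)\cap Z$ with $v\in T$ generate $Z$ as a normal subgroup of $E$. Then $\rho_0$ has a surjective lift $\rho:G_S\to E$ such that, up to conjugation by $Z$, the restriction $\rho|_{G_w}$ is equal to $\varphi_w$ if $w\in S\setminus T$, and has the same type as $\varphi_w$ if $w\in T$.
\end{thmA}

For $p$-extensions of a rational function field this gives a complete criterion. Let $q$ be a power of $p$.

\begin{corA}[Corollary \ref{cor:pgroups}]\label{intro B}
Let $E$ be a finite $p$-group and $S$ a non-empty finite set of places of $\F_q(x)$. For $v\in S$, let $J_v\lhd D_v\subset E$ be subgroups with $D_v/J_v$ cyclic. There is an $E$-extension of $\F_q(x)$ with constant field $\F_q$, unramified outside $S$, which has inertia group $J_v$ and decomposition group $D_v$ at a place above each $v\in S$, if and only if the $J_v$ generate $E$ as a normal subgroup.
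\end{corA}

The proof of Theorem \ref{intro A} is by induction on the nilpotency class of $Z$. The case of class one is linear and follows from duality on the curve. In higher class, the obstruction is a polynomial function of a local cocycle, and it may have a non-zero constant term. To deal with it, we replace $E$ by a group of $E$-valued functions on a finite vector space. In this larger group, the linear functions with values in the last term of the lower central series of $Z$ appear one step earlier in the series. This is why we prove a more general statement (Proposition \ref{pro:key}) than Theorem \ref{intro A} seems to require.

As an application, we obtain a converse to Theorem \ref{intro shafarevich}. Put
\begin{equation}\label{eq:n}
n=p\quad\text{if $p$ is odd},\qquad n=4\quad\text{if $p=2$}.
\end{equation}
For a pro-$p$ group $\GG$, put $\GG_{(1)}=\GG$ and $\GG_{(m+1)}=\GG_{(m)}^p[\GG_{(m)},\GG]$.

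\begin{thmA}[Theorem \ref{thm:approx}]\label{intro C}
Let $\FF$ be a free pro-$p$ group of finite rank $d$, and let $s\geq1$. Let $\GG$ be the quotient of $\FF$ by $d+s-1$ relations, at least $d$ of which lie in $\FF^n[\FF,\FF]$. For every $q$ and every $m\geq1$, there are a separable extension $K/\F_q(x)$ of degree $n$ with constant field $\F_q$ and a set $\Sigma$ of $s$ places of $K$, one of which is rational, such that
\[
\T(K,\Sigma)/\T(K,\Sigma)_{(m)}\simeq \GG/\GG_{(m)}.
\]
\end{thmA}

For odd $p$, Theorem \ref{intro C} applies to every finitely presented pro-$p$ group with $r(\GG)-d(\GG)\leq s-1$. For finite groups it gives the following exact result.

\begin{thmA}[Theorem \ref{thm:finite}]\label{intro D}
Let $H$ be a finite $p$-group and let $s\geq1$. If $p=2$, assume that $d(H)\geq8$, or that $H^{\ab}$ has fewer than $s$ cyclic factors of order $2$. The following conditions are equivalent.
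\begin{enumerate}
\item We have $H\simeq\T(K,\Sigma)$ for some function field $K$ and some $\Sigma$ with $\#\Sigma=s$.
\item We have $r(H)-d(H)\leq s-1$.
\item For every $q$, condition $(1)$ holds with a separable extension $K/\F_q(x)$ of degree $n$ with constant field $\F_q$.
\end{enumerate}
\end{thmA}

\begin{rem}\label{rem:compare}
\begin{enumerate}
\item Theorem \ref{intro D} improves the function field case of Theorem \ref{intro ozaki} in two ways. The number of split places is the least possible, and the degree of $K$ does not depend on $H$.
\item Let $p$ be odd. Then the finite $p$-groups which occur with a single split place are exactly those with $r(H)=d(H)$. Also, every finite abelian $p$-group is the $p$-part of $\Pic^0(K)$ for an extension $K/\F_q(x)$ of degree $p$ (Proposition \ref{pro:classgroup}).
\item Theorem \ref{intro D} settles the problem for all odd $p$. For $p=2$ it leaves open the case where $d(H)\leq7$ and $H^{\ab}$ has at least $s$ cyclic factors of order $2$. We prove nothing about number fields.
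\item The use of the Chevalley--Warning theorem against obstructions to embedding problems goes back to Shafarevich's shrinking argument (see \cite[Chapter IX, \S6]{NSW}). The comparison of presentations in the proof of Theorem \ref{intro C} is in the spirit of Stallings \cite{Sta}. Theorems \ref{intro ozaki} and \ref{intro harbater} are not used in the proofs.
\end{enumerate}
\end{rem}

\section{Preparation on groups and local cocycles}\label{sc:prep}

Homomorphisms and cocycles are continuous, and subgroups are closed. A module over a profinite group $G$ means a finite $\F_p$-vector space $N$ with a continuous action. We write $\Der(G,N)$ for the space of $1$-cocycles. If $\alpha:G\to E$ is a homomorphism and $N$ is an elementary abelian $p$-subgroup of $E$ normalized by $\alpha(G)$, then each $c\in\Der(G,N)$ gives a homomorphism $c\alpha:g\mapsto c(g)\alpha(g)$.

For a group $Z$, we denote its lower central series by $Z=Z_1\supset Z_2\supset\cdots$. We will use the following standard fact. If $Z_{k+1}=1$, the left-normed commutator induces a multilinear map
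\begin{equation}\label{eq:multilinear}
(Z/Z_2)^k\longrightarrow Z_k,\qquad (z_1,\ldots,z_k)\longmapsto[z_1,\ldots,z_k],
\end{equation}
whose image generates $Z_k$.

\begin{lem}\label{lem:frattini}
Let $E$ be a finite group, and let $M$ be a subgroup whose normal closure $Z$ is a $p$-group. If a subgroup $E'$ contains a conjugate of $M$ and $E'Z=E$, then $E'=E$.
\end{lem}
\begin{proof}
The image of $E'\cap Z$ in $Z/Z_2$ is stable under $E'Z=E$ and contains the image of a conjugate of $M$. Hence it is $Z/Z_2$. Since $Z$ is nilpotent, we have $E'\cap Z=Z$.
\end{proof}

Next we recall Artin--Schreier theory. Let $A\subset K$ be the ring of functions regular outside $S$, and let $\widetilde A$ be its integral closure in $K_S$. For a $G_S$-module $N$ and a $G_w$-module $M$, put
\[
\NN=(N\otimes_{\F_p}\widetilde A)^{G_S},\qquad \MM_w=(M\otimes_{\F_p}K_w^{\sep})^{G_w},
\]
and define $\NN_w$ in the same way as $\MM_w$. By Galois descent, $\NN$ is a projective $A$-module of finite rank, and we have
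\[
\NN\otimes_A\widetilde A=N\otimes\widetilde A,\qquad \NN_w=\NN\otimes_AK_w,\qquad \MM_w\otimes_{K_w}K_w^{\sep}=M\otimes K_w^{\sep}.
\]
The higher cohomology groups of $N\otimes\widetilde A$ and $M\otimes K_w^{\sep}$ vanish. Let $\mathrm{Fr}$ be the $p$-th power map on the second factor, and put $\wp=\mathrm{Fr}-1$. On these two tensor products, $\wp$ is surjective with kernels $N$ and $M$. We obtain functorial identifications
\begin{equation}\label{eq:AS}
\begin{aligned}
H^1(G_S,N)&=\NN/\wp\NN, & H^2(G_S,N)&=0,\\
H^1(G_w,M)&=\MM_w/\wp\MM_w, & H^2(G_w,M)&=0.
\end{aligned}
\end{equation}
We give $M\otimes K_w^{\sep}$ the maximum norm for an $\F_p$-basis of $M$. Then $\|\mathrm{Fr}(y)\|=\|y\|^p$. If $y\in\MM_w$ and $\|y\|<1$, we have $y=-\wp(\sum_{i\geq0}\mathrm{Fr}^i(y))$. Hence $\wp\MM_w$ is open in $\MM_w$.

\begin{lem}\label{lem:local}
Let $M$ be an irreducible $G_w$-module.
\begin{enumerate}
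\item The space $\Der(G_w,M)$ is infinite.
\item Let $B$ be an open normal subgroup of $G_w$ which acts trivially on $M$. Then $c(B\cap I_w)=M$ for all but finitely many $c\in\Der(G_w,M)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $t\geq1$, let $L_t$ be the closed ball of radius $t$ in $\MM_w$. We have $\wp^{-1}(L_{t^p})=L_t$. So the image of $L_{t^p}$ in $\MM_w/\wp\MM_w$ has order
\[
[L_{t^p}:\wp L_t]\geq [L_{t^p}:L_1]/[L_t:L_1]=[L_{t^p}:L_t].
\]
This is unbounded, which proves (1).

The restriction of $c$ to $B\cap I_w$ is a $G_w$-equivariant homomorphism, so its image is $0$ or $M$. If it is $0$, then $c$ comes from $G_w/(B\cap I_w)$. This group is an extension of $\widehat{\ZZ}$ by a finite group, so it has only finitely many cocycles with values in $M$. This proves (2).
\end{proof}

\begin{lem}\label{lem:locallift}
Let $B\subset J$ be normal subgroups of a finite group $D$, where $B$ is a $p$-group. Let $\beta_0:G_w\to D/B$ be a surjection with $\beta_0(I_w)=J/B$. Then $\beta_0$ lifts to a surjection $\beta:G_w\to D$ with $\beta(I_w)=J$.
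\end{lem}
\begin{proof}
By induction on $\#B$, we may assume that $B$ is a minimal normal subgroup of $D$. It is then an irreducible $G_w$-module. By \eqref{eq:AS}, there is a lift $\beta':G_w\to D$. By Lemma \ref{lem:local}, there is a cocycle $c\in\Der(G_w,B)$ with $c(\ker\beta'\cap I_w)=B$. Then $\beta=c\beta'$ has the required properties.
\end{proof}

\section{Localization of cohomology classes with abelian coefficients}\label{sc:linear}

In this section, we prove the linear statement which starts our induction. We then express it in terms of a presentation of the global Galois group by the local ones.

\begin{pro}\label{pro:linear}
Let $N$ be a $G_S$-module, and let $Q(N)$ be the cokernel of
\[
H^1(G_S,N)\longrightarrow\bigoplus_{w\in S}H^1(G_w,N).
\]
\begin{enumerate}
\item The group $Q(N)$ is finite.
\item Let $v\in S$, and let $M\subset N$ be a $G_v$-submodule which generates $N$ as a $G_S$-module. Then $H^1(G_v,M)\to Q(N)$ is surjective.
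\end{enumerate}
\end{pro}
\begin{proof}
We use adelic duality \cite[Chapter IV, \S2]{We} in the following form. The group $(\bigoplus_{w\in S}\NN_w)/\NN$ is compact, and every continuous $\F_p$-linear form on it is
\begin{equation}\label{eq:residue}
(y_w)_w\longmapsto\sum_{w\in S}\mathrm{Tr}_{k(w)/\F_p}\,\mathrm{Res}_w\bigl(\omega(y_w)\bigr)
\end{equation}
for some $\omega\in\Hom_A(\NN,\Omega^1_A)$. Here $k(w)$ is the residue field. By \eqref{eq:AS}, $Q(N)$ is the quotient of this compact group by the image of the open subgroup $\bigoplus_w\wp\NN_w$. This proves (1).

Take a linear form on $Q(N)$ which vanishes on $H^1(G_v,M)$, and write it as in \eqref{eq:residue}. It vanishes on $\MM_v$. Since $\MM_v$ is a $K_v$-subspace of $\NN_v$, we have $\omega(\MM_v)=0$. Dividing $\omega$ by a non-zero differential of $K$ and extending scalars, we obtain a $G_S$-equivariant $K_S$-linear map $\ell:N\otimes K_S\to K_S$. After extending scalars to $K_v^{\sep}$, it vanishes on $\MM_v\otimes K_v^{\sep}=M\otimes K_v^{\sep}$. Hence $\ell(M)=0$. By equivariance, $\ell(N)=0$. Thus $\omega=0$, which proves (2).
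\end{proof}

Let $\rho_0:G_S\to\Delta$ be a surjection onto a finite group. By a \emph{$\Delta$-group} we mean a finite group with a homomorphism to $\Delta$ whose kernel is a $p$-group. For a profinite group $G$ with a homomorphism to $\Delta$, we write $G^{(p)}$ for the quotient of $G$ obtained by replacing $\ker(G\to\Delta)$ by its maximal pro-$p$ quotient. Put $\Pi=G_S^{(p)}$.

The group $\Pi$ is generated by the images of the $G_w$, $w\in S$, and finitely many elements $a_1,\ldots,a_l$. Indeed, let $K'$ be the $\Delta$-extension defined by $\rho_0$, and put $\Pi'=\ker(\Pi\to\Delta)$. The Frattini quotient of $\Pi'$ modulo the decomposition groups above $S$ is a quotient of the $S$-class group of $K'$, so it is finite. We take for the $a_j$ lifts to $\Pi'$ of the elements of this finite group, and lifts to $\Pi$ of the elements of $\Delta$. The subgroup generated by the $a_j$ and the $G_w$ contains a decomposition group at each place of $K'$ above $S$. Hence it contains $\Pi'$, and it is equal to $\Pi$.

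Using the free product of profinite groups, we define
\[
\Phi=\Bigl(\coprod_{w\in S}G_w\ \amalg\ \coprod_{j=1}^{l}\widehat{\ZZ}\Bigr)^{(p)},\qquad \R=\ker(\Phi\longrightarrow\Pi),
\]
where the generator of the $j$-th copy of $\widehat{\ZZ}$ is sent to $a_j$. If $E$ is a $\Delta$-group, a homomorphism $\Phi\to E$ over $\Delta$ is the same as a family of homomorphisms over $\Delta$ from the factors. It gives a lift of $\rho_0$ if it is trivial on $\R$.

\begin{pro}\label{pro:presentation}
\begin{enumerate}
\item For every $\Pi$-module $N$, restriction to $\R$ gives an exact sequence
\[
0\longrightarrow\Der(G_S,N)\longrightarrow\Der(\Phi,N)\longrightarrow\Hom_\Phi(\R,N)\longrightarrow0,
\]
and the group $\Hom_\Phi(\R,N)$ of equivariant homomorphisms is finite.
\item The group $\R$ is finitely generated as a normal subgroup of $\Phi$.
\end{enumerate}
\end{pro}
\begin{proof}
The kernel of $G_S\to\Pi$ has no quotient of order $p$. Hence $\Der(\Pi,N)=\Der(G_S,N)$, and $H^2(\Pi,N)$ injects into $H^2(G_S,N)=0$. The exact sequence now follows from the five-term sequence for $\Phi\to\Pi$. By the universal property of $\Phi$, we have
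\[
\Der(\Phi,N)=\prod_{w\in S}\Der(G_w,N)\times N^l.
\]
So $\Der(G_S,N)$ has finite index by Proposition \ref{pro:linear} (1). This proves (1).

Let $\Phi'=\ker(\Phi\to\Delta)$, which is a pro-$p$ group containing $\R$. By Frobenius reciprocity, $\Hom_{\Phi'}(\R,\F_p)=\Hom_\Phi(\R,\F_p[\Delta])$, and this is finite by (1). Hence $\R/\R^p[\R,\Phi']$ is finite, which proves (2).
\end{proof}

\section{Proof of the main theorem for a kernel generated at one place}\label{sc:oneplace}

We keep the notation of \S\ref{sc:linear} and fix $v\in S$. By a \emph{triple} $(E,\varphi,M)$ we mean
\begin{itemize}
\item a $\Delta$-group $E$,
\item a surjective homomorphism $\varphi:\Phi\to E$ over $\Delta$,
\item a minimal normal subgroup $M$ of $\varphi(G_v)$ contained in $\ker(E\to\Delta)$.
\end{itemize}
Then $M$ is an irreducible $G_v$-module. In this section, $Z$ denotes the normal closure of $M$ in $E$. It is a $p$-group generated by elements of order $p$. By \eqref{eq:multilinear}, each $Z_k/Z_{k+1}$ is elementary abelian. We have $M\cap Z_2=1$, since otherwise $M\subset Z_2$ and $Z=Z_2$. So for $k\geq2$, reduction modulo $Z_k$ gives a triple with the same module $M$.

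For $c\in\Der(G_v,M)$, let $\varphi^c:\Phi\to E$ be the homomorphism which is $c\varphi$ on $G_v$ and $\varphi$ on the other factors. We call a homomorphism $\varphi':\Phi\to E$ a \emph{$c$-modification} of $\varphi$ if $\varphi'\equiv\varphi$ modulo $Z$ and, for every $w\in S$, the restriction $\varphi'|_{G_w}$ is conjugate to $\varphi^c|_{G_w}$ by an element of $Z$.

For $k\geq2$, every $c$-modification of $\varphi\bmod Z_k$ lifts to a $c$-modification of $\varphi$. Indeed, it suffices to lift the conjugating elements and the images of the $l$ free generators.

\begin{lem}\label{lem:polynomial}
There is an integer $\nu$, depending only on $E$ and $Z$, with the following property. For every $g\in\Phi$ and every finite-dimensional subspace $\mathcal V\subset\Der(G_v,M)$, the map
\[
\mathcal V\longrightarrow\F_p[E],\qquad c\longmapsto\varphi^c(g)
\]
is polynomial of degree less than $\nu$.
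\end{lem}
\begin{proof}
The kernel $\mathfrak a$ of $\F_p[E]\to\F_p[E/Z]$ is nilpotent, since $Z$ is a normal $p$-subgroup. Take $\nu$ with $\mathfrak a^\nu=0$. The finitely many $\varphi^c$ with $c\in\mathcal V$ factor through a common finite quotient of $\Phi$. So we may assume that $g$ is a finite product of elements $g_i$ of the factors.

Let $m_1,\ldots,m_e$ be a basis of $M$. If $g_i$ is in the factor $G_v$, then $c(g_i)=\prod_jm_j^{\lambda_{ij}(c)}$ with linear forms $\lambda_{ij}$ on $\mathcal V$. Hence
\[
\varphi^c(g_i)=\prod_{j=1}^{e}\Bigl(\sum_{a=0}^{p-1}\binom{\lambda_{ij}(c)}{a}(m_j-1)^a\Bigr)\varphi(g_i).
\]
For the other factors, $\varphi^c(g_i)=\varphi(g_i)$. We multiply these expressions and expand. A term in which the exponents $a$ have sum $b$ has degree at most $b$ in $c$ and takes values in $\mathfrak a^b$. The terms with $b\geq\nu$ vanish.
\end{proof}

\begin{lem}\label{lem:subspace}
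Assume that $\varphi(\R)$ centralizes $Z$. For every $h\geq0$, there are $c_1,\ldots,c_h\in\Der(G_v,M)$ with the following properties.
\begin{enumerate}
\item We have $\varphi^c|_{\R}=\varphi|_{\R}$ for every $c$ in the span of $c_1,\ldots,c_h$.
\item The homomorphism $(c_1,\ldots,c_h):\ker(\varphi|_{G_v})\to M^h$ is surjective.
\end{enumerate}
\end{lem}
\begin{proof}
By Proposition \ref{pro:presentation} (2), we can choose a finite set $\mathcal X$ of normal generators of $\R$. Since $\varphi^c\equiv\varphi$ modulo $Z$ and $\varphi(\R)$ centralizes $Z$, the maps $\varphi^c$ and $\varphi$ agree on $\R$ as soon as they agree on $\mathcal X$.

We argue by induction on $h$. Suppose that $c_1,\ldots,c_{h-1}$ are given, and let $\mathcal W$ be their span. Consider the equations in $c$
\begin{equation}\label{eq:system}
\varphi^{u+\lambda c}(r)=\varphi(r)\qquad(u\in\mathcal W,\ \lambda\in\F_p,\ r\in\mathcal X).
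\end{equation}
They have the solution $c=0$. By Lemma \ref{lem:polynomial}, on any finite-dimensional subspace $\mathcal V$ they form a system of polynomial equations whose number and degrees are bounded independently of $\mathcal V$. The Chevalley--Warning theorem \cite[Chapter I, \S2]{Se} says that the number of solutions is divisible by $p$ if $\dim\mathcal V$ exceeds the sum of the degrees. So every subspace of sufficiently large dimension contains a non-zero solution. By Lemma \ref{lem:local} (1), the system \eqref{eq:system} has infinitely many solutions.

Let $B$ be the subgroup of $\ker(\varphi|_{G_v})$ on which $c_1,\ldots,c_{h-1}$ vanish. It is open and normal in $G_v$. By Lemma \ref{lem:local} (2), some solution $c_h$ satisfies $c_h(B)=M$. Then (1) and (2) hold.
\end{proof}

The following proposition is the main step. It says that the values on $\R$ can be changed freely within the last term of the lower central series.

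\begin{pro}\label{pro:key}
Let $k\geq1$, and let $(E,\varphi,M)$ be a triple such that $Z_{k+1}=1$ and $\varphi(\R)$ centralizes $Z$. Let $\tau\in\Hom_\Phi(\R,Z_k)$. Then, for infinitely many $c\in\Der(G_v,M)$, there is a $c$-modification $\varphi'$ of $\varphi$ such that
\[
\varphi'(r)=\tau(r)\varphi(r)\qquad\text{for all }r\in\R.
\]
\end{pro}
\begin{proof}
We use induction on $k$, for all triples at once. Note that $Z_k$ is a $\Pi$-module.

\medskip\noindent\textbf{Case $k=1$.} The module $Z$ is generated by $M$ as a $G_S$-module, since $\varphi$ is surjective. By Proposition \ref{pro:presentation} (1), $\tau$ extends to some $\xi\in\Der(\Phi,Z)$. The restrictions $\xi|_{G_w}$ define an element of $Q(Z)$. By Proposition \ref{pro:linear} and Lemma \ref{lem:local} (1), it is the image of infinitely many $c\in\Der(G_v,M)$.

Fix such a $c$. We can subtract an element of $\Der(G_S,Z)$ from $\xi$ so that $\xi|_{G_v}-c$ and the $\xi|_{G_w}$ with $w\neq v$ are coboundaries. This does not change $\xi|_{\R}$. Twisting by a coboundary is conjugation by an element of $Z$. Hence $\varphi'=\xi\varphi$ is the required $c$-modification.

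\medskip\noindent\textbf{Case $k\geq2$.} By Proposition \ref{pro:presentation} (1), $\Hom_\Phi(\R,Z_k)$ has a finite basis $\tau_1,\ldots,\tau_h$. Take $c_1,\ldots,c_h$ as in Lemma \ref{lem:subspace}. For $u\in W=\F_p^h$, put
\[
c_u=\sum_iu_ic_i,\qquad\tau_u=\prod_i\tau_i^{u_i}.
\]

\noindent\textbf{Step 1.} We construct a new triple. Let $E^W$ be the group of all functions $W\to E$. Define
\[
\psi:\Phi\longrightarrow E^W,\qquad\psi(g)(u)=\varphi^{c_u}(g),
\]
and put $P=\psi(\Phi)$. We identify $E$ with the group of constant functions. Every element of $P$ is constant modulo $Z$. So evaluation at $0$ makes $P$ a $\Delta$-group, and $\psi$ is a homomorphism over $\Delta$.

By Lemma \ref{lem:subspace} (2), $\psi(G_v)$ contains all linear maps $W\to M$. For $g\in G_v$, the function $\psi(g)$ is the product of such a map and the constant $\varphi(g)$. Hence $\psi(G_v)=\Hom(W,M)\cdot\varphi(G_v)$. On the other factors of $\Phi$, we have $\psi=\varphi$. It follows that $E\subset P$. Consequently,
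\begin{equation}\label{eq:linearinP}
(u\mapsto z^{u_i})\in P
\end{equation}
for every $i$ and every $z$ which is conjugate in $E$ to an element of $M$.

Since $M$ is abelian, $\psi(g)$ and $\varphi(g)$ act in the same way on the constant subgroup $M$ for $g\in G_v$. Thus $(P,\psi,M)$ is a triple with the same module $M$. Let $Y\subset Z^W$ be the normal closure of $M$ in $P$. It contains the constant subgroup $Z$. By Lemma \ref{lem:subspace} (1), $\psi(r)$ is the constant $\varphi(r)$ for $r\in\R$. So $\psi(\R)$ centralizes $Y$.

\medskip\noindent\textbf{Step 2.} We prove the inclusions
\begin{equation}\label{eq:inclusions}
Y_k\subset Z_k,\qquad\Hom(W,Z_k)\subset Y_{k-1}
\end{equation}
in $E^W$. The first one says that the elements of $Y_k$ are constant functions.

The group $Y$ is generated by the functions $u\mapsto f(u)mf(u)^{-1}$ with $f\in P$ and $m\in M$. As $f$ is constant modulo $Z$, these functions are constant modulo $Z_2$. So every element of $Y$ is constant modulo $Z_2$. By \eqref{eq:multilinear}, every $k$-fold commutator of elements of $Y$ is a constant function with value in $Z_k$. This gives the first inclusion.

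Let $z_1,\ldots,z_k\in Z$ be conjugates of elements of $M$. Since $z_1\in Y$ and $Y$ is normal in $P$, it follows from \eqref{eq:linearinP} that $u\mapsto[z_1,z_2^{u_i}]$ lies in $Y$. Taking $k-2$ further commutators with the constants $z_3,\ldots,z_k\in Y$, we see that $Y_{k-1}$ contains the function
\[
u\longmapsto[z_1,z_2^{u_i},z_3,\ldots,z_k]=[z_1,\ldots,z_k]^{u_i}.
\]
By \eqref{eq:multilinear}, these functions generate $\Hom(W,Z_k)$. This gives the second inclusion.

\medskip\noindent\textbf{Step 3.} We apply the induction hypothesis. By \eqref{eq:inclusions}, we can define a homomorphism
\[
\widetilde\tau:\R\longrightarrow Y_{k-1},\qquad\widetilde\tau(r)(u)=\tau_u(r).
\]
It is $\Phi$-equivariant, because $Z$ acts trivially on $Z_k$. We apply the proposition for $k-1$ to the triple $(P/Y_k,\psi\bmod Y_k,M)$ and to $\widetilde\tau\bmod Y_k$, and we lift the result to $P$. For infinitely many $c$, we obtain a $c$-modification $\psi'$ of $\psi$ such that
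\[
\psi'(r)=\delta(r)\widetilde\tau(r)\psi(r)\qquad(r\in\R)
\]
with $\delta(r)\in Y_k$. By \eqref{eq:inclusions}, $\delta(r)$ is a constant in $Z_k$. For $u\in W$, put $\varphi'_u(g)=\psi'(g)(u)$. Then $\varphi'_u$ is a $(c+c_u)$-modification of $\varphi$, and
\[
\varphi'_u(r)=\delta(r)\tau_u(r)\varphi(r)\qquad(r\in\R).
\]
In particular, $\delta(r)=\varphi'_0(r)\varphi(r)^{-1}$. We have $\varphi'_0\equiv\varphi$ modulo $Z$, and $Z$ centralizes both $Z_k$ and $\varphi(\R)$. Hence $\delta\in\Hom_\Phi(\R,Z_k)$.

Since $\delta$ does not depend on $u$, we can choose $u$ with $\tau_u=\delta^{-1}\tau$. Then $\varphi'_u$ has the required values on $\R$. As $W$ is finite, the cocycles $c+c_u$ obtained in this way form an infinite set. This completes the proof.
\end{proof}

\begin{cor}\label{cor:oneplace}
Let $(E,\varphi,M)$ be a triple with $Z=\ker(E\to\Delta)$. For infinitely many $c$, there is a $c$-modification of $\varphi$ which is trivial on $\R$.
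\end{cor}
\begin{proof}
We show by induction on $k$ that, for infinitely many $c$, there is a $c$-modification $\varphi'$ with $\varphi'(\R)\subset Z_k$. For $k=1$, we can take $\varphi'=\varphi^c$.

Assume the statement for $k$. By Lemma \ref{lem:local} (2), we can choose $c$ and $\varphi'$ with $c(\ker(\varphi|_{G_v}))=M$. After conjugating $\varphi'$ by an element of $Z$, we have $\varphi'|_{G_v}=\varphi^c|_{G_v}$. Then $\varphi'(G_v)=\varphi(G_v)$, and $\varphi'$ is surjective by Lemma \ref{lem:frattini}. So $(E,\varphi',M)$ is a triple with the same module $M$.

Modulo $Z_{k+1}$, the group $\varphi'(\R)$ centralizes $Z$. We apply Proposition \ref{pro:key} to $\varphi'\bmod Z_{k+1}$ with $\tau(r)=\varphi'(r)^{-1}$, and we lift the result to $E$. For infinitely many $c'$, we obtain a $c'$-modification of $\varphi'$ which maps $\R$ into $Z_{k+1}$. It is a $(c+c')$-modification of $\varphi$.
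\end{proof}

\section{Proof of the main theorem for a general kernel}\label{sc:general}

In this section, we deduce Theorem \ref{intro A} from Corollary \ref{cor:oneplace}. We first show that the type of a local homomorphism can be kept when we lift it.

\begin{lem}\label{lem:type}
Let $Z'$ be a normal $p$-subgroup of a finite group $E$, and let $\alpha:G_w\to E$ be a homomorphism. If $\overline\beta:G_w\to E/Z'$ has the same type as $\alpha\bmod Z'$, then $\overline\beta$ has a lift $\beta:G_w\to E$ of the same type as $\alpha$.
\end{lem}
\begin{proof}
Put $D=\alpha(G_w)$, $J=\alpha(I_w)$ and $B=J\cap Z'$. The group $D/B$ is the fiber product of $D/J$ and $DZ'/Z'$ over $DZ'/JZ'$. So the pair $(\alpha\bmod J,\overline\beta)$ defines a homomorphism $\beta_0:G_w\to D/B$. It maps $I_w$ onto $J/B\simeq JZ'/Z'$, and hence it is surjective. We take for $\beta$ a lift of $\beta_0$ as in Lemma \ref{lem:locallift}.
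\end{proof}

\begin{thm}\label{thm:main}
In the situation \eqref{eq:EP}, let $\varphi_w:G_w\to E$ be a lift of $\rho_0|_{G_w}$ for every $w\in S$. Let $T\subset S$, and assume that the groups $\varphi_v(I_v)\cap Z$ with $v\in T$ generate $Z$ as a normal subgroup of $E$. Then there is a surjective lift $\rho:G_S\to E$ of $\rho_0$ with the following properties.
\begin{enumerate}
\item For $w\in S\setminus T$, the restriction $\rho|_{G_w}$ is $Z$-conjugate to $\varphi_w$.
\item For $w\in T$, it is $Z$-conjugate to a homomorphism of the same type as $\varphi_w$.
\end{enumerate}
\end{thm}
\begin{proof}
We use induction on $\#Z$. If $Z=1$, there is nothing to prove. Otherwise, choose $v\in T$ with $\varphi_v(I_v)\cap Z\neq1$. Let $M$ be a minimal normal subgroup of $\varphi_v(G_v)$ contained in $\varphi_v(I_v)\cap Z$, and let $Z'$ be its normal closure in $E$.

The hypothesis of the theorem holds for $E/Z'\to\Delta$ and the $\varphi_w\bmod Z'$. So this problem has a solution $\rho_1:G_S\to E/Z'$. We replace each $\varphi_w$ by a suitable $Z$-conjugate, and $M$ by the corresponding conjugate. Then $\rho_1|_{G_w}$ is equal to $\varphi_w\bmod Z'$ for $w\notin T$, and has the same type as $\varphi_w\bmod Z'$ for $w\in T$. By Lemma \ref{lem:type}, we may replace the $\varphi_w$ with $w\in T$ by homomorphisms of the same type, so that $\varphi_w$ lifts $\rho_1|_{G_w}$ for all $w\in S$. These replacements do not affect the assertion.

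We now form $\Pi$, $\Phi$ and $\R$ as in \S\ref{sc:linear}, with $\rho_1:G_S\to E/Z'$ in place of $\rho_0$. The $\varphi_w$, together with arbitrary lifts on the free generators, define a homomorphism $\varphi:\Phi\to E$ over $E/Z'$. It is surjective by Lemma \ref{lem:frattini}, so $(E,\varphi,M)$ is a triple. By Corollary \ref{cor:oneplace} and Lemma \ref{lem:local} (2), there is a $c$-modification of $\varphi$ which is trivial on $\R$, where $c(\ker\varphi_v\cap I_v)=M$. It defines a lift $\rho:G_S\to E$ of $\rho_1$.

For $w\neq v$, the restriction $\rho|_{G_w}$ is $Z'$-conjugate to $\varphi_w$. The restriction $\rho|_{G_v}$ is $Z'$-conjugate to $c\varphi_v$. Both $\varphi_v(I_v)$ and $(c\varphi_v)(I_v)$ contain $M$, so $c\varphi_v$ has the same type as $\varphi_v$. Finally, $\rho$ is surjective by Lemma \ref{lem:frattini}.
\end{proof}

\begin{cor}\label{cor:pgroups}
Corollary \ref{intro B} holds.
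\end{cor}
\begin{proof}
Every unramified extension of $\F_q(x)$ is a constant field extension, so the condition is necessary. Conversely, assume that it holds. By Lemma \ref{lem:locallift}, an unramified surjection $G_v\to D_v/J_v$ lifts to a surjection $\varphi_v:G_v\to D_v$ with $\varphi_v(I_v)=J_v$. We apply Theorem \ref{thm:main} with $\Delta=1$ and $T=S$. The resulting extension has constant field $\F_q$, because its inertia groups generate $E$.
\end{proof}

\section{Applications}\label{sc:application}

In this section, we apply Theorem \ref{thm:main} to class field towers. The integer $n$ is the one defined in \eqref{eq:n}.

\subsection{Review of Shafarevich's inequality}

\begin{pro}\label{pro:shafarevich}
The group $\T=\T(K,\Sigma)$ satisfies $0\leq r(\T)-d(\T)\leq\#\Sigma-1$.
\end{pro}
\begin{proof}
We use the notation of \S\ref{sc:linear} with $S=\Sigma$ and $\Delta=1$. By class field theory, $\T^{\ab}$ is the $p$-part of the finite group $\Pic(A)$. This gives the first inequality.

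The kernel $B$ of $\Pi\to\T$ is normally generated by the images of the $G_w$. Hence $H^1(B,\F_p)^\Pi$ injects into $\bigoplus_wH^1(G_w,\F_p)$. Since $H^2(\Pi,\F_p)=0$, the five-term sequence shows that $H^2(\T,\F_p)$ injects into $Q(\F_p)$.

Let $\mathcal C$ be the id\`ele class group of $K$ modulo the local units outside $\Sigma$. We have an exact sequence
\[
1\longrightarrow A^\times\longrightarrow\prod_{w\in\Sigma}K_w^\times\longrightarrow\mathcal C\longrightarrow\Pic(A)\longrightarrow1.
\]
By class field theory, $Q(\F_p)$ is the cokernel of $\Hom(\mathcal C,\F_p)\to\Hom(\prod_wK_w^\times,\F_p)$. Therefore
\[
\dim Q(\F_p)\leq\dim\Hom(A^\times,\F_p)+\dim\Ext^1_{\ZZ}(\Pic(A),\F_p)=\#\Sigma-1+d(\T).\qedhere
\]
\end{proof}

\subsection{Construction of an unramified extension with prescribed class group}\label{ssc:classgroup}

\begin{pro}\label{pro:classgroup}
Let $H$ be a finite $p$-group generated by $d$ elements such that $H^{\ab}/(H^{\ab})^n\simeq(\ZZ/n\ZZ)^d$. For every $q$, there are a separable extension $K/\F_q(x)$ of degree $n$ with constant field $\F_q$, a rational place $\mathfrak p_0$ of $K$, and a surjection
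\[
\T(K,\{\mathfrak p_0\})\longrightarrow H
\]
which induces an isomorphism of abelianizations. In particular, the $p$-part of $\Pic^0(K)$ is isomorphic to $H^{\ab}$.
\end{pro}

For odd $p$, every finite $p$-group satisfies the hypothesis with $d=d(H)$.

\subsubsection*{\bf Outline of \S\ref{ssc:classgroup}}
The field $K$ will be a non-Galois extension which is totally ramified at $d+1$ places. An $H$-extension of $K$ is described by a homomorphism into a wreath product, and we obtain this homomorphism from Theorem \ref{thm:main}. The ramified places give ideal classes of $K$ killed by $n$, and we prescribe their images in $H^{\ab}$ through the decomposition groups. Finally, we bound the $p$-rank of the class group by $d$. This leaves no room for a kernel.

\subsubsection*{\bf Construction of the embedding problem}
Let $X=\F_n$, and let $\Gamma=V\rtimes C$ be the affine group of $X$. Here $V=\F_n$ is the group of translations and $C=\F_n^\times$ is the stabilizer of $0$. We let $\Gamma$ act on $H^X$ by permuting the coordinates. In $H^X\rtimes\Gamma$, we define the normal subgroups
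\[
B=\Bigl\{(h_a)_{a\in X}\in H^X\ \Big\vert\ \prod_{a\in X}h_a\in[H,H]\Bigr\},\qquad Z=B\rtimes V,\qquad E=B\rtimes\Gamma.
\]
Then $Z$ is a $p$-group and $E/Z=C$.

Let $g_1,\ldots,g_d$ be generators of $H$. Choose $b_1,\ldots,b_d\in H$ whose classes generate the $n$-torsion subgroup $H^{\ab}[n]$, which has order $n^d$. Put $g_0=b_0=1$. For $0\leq i\leq d$, let $y_i\in H^X$ have coordinate $g_i$ at $0$ and $1$ elsewhere, and let $\beta_i\in H^X$ have all coordinates equal to $b_i$. Then $\beta_i$ commutes with $\Gamma$. It lies in $B$, since $b_i^n\in[H,H]$.

Our base field is $K_0=\F_q(x)$. Let $v_0$ be its infinite place, and let $v_1,\ldots,v_d$ be distinct finite places of degree prime to $n-1$. Put $S=T=\{v_0,\ldots,v_d\}$. Let $\rho_0:G_S\to C$ be a surjection which defines the constant field extension of degree $n-1$. Then $\rho_0(G_{v_i})=C$. By Lemma \ref{lem:locallift}, $\rho_0|_{G_{v_i}}$ lifts to a surjection $\alpha_i:G_{v_i}\to\Gamma$ with $\alpha_i(I_{v_i})=V$. Let $\kappa_i:G_{v_i}\to\widehat{\ZZ}$ be the unramified quotient. We define a lift $\varphi_i:G_{v_i}\to E$ of $\rho_0|_{G_{v_i}}$ by
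\[
\varphi_i(g)=y_i\,\alpha_i(g)\,\beta_i^{\kappa_i(g)}\,y_i^{-1}.
\]
As the orders of $C$ and $\beta_i$ are coprime, we have
\begin{equation}\label{eq:localgroups}
\varphi_i(I_{v_i})=y_iVy_i^{-1},\qquad\varphi_i(G_{v_i})=y_i(\Gamma\times\langle\beta_i\rangle)y_i^{-1}.
\end{equation}

\subsubsection*{\bf Verification of the hypothesis of Theorem \ref{thm:main}}

\begin{lem}\label{lem:generation}
The groups $y_iVy_i^{-1}$, $0\leq i\leq d$, generate $Z$ as a normal subgroup of $E$.
\end{lem}
\begin{proof}
Let $Z'\subset Z$ be their normal closure. It contains $V$, since $y_0=1$. For distinct $a,a'\in X$ and $g\in H$, let $e_{a,a'}(g)\in B$ have coordinates $g$ at $a$, $g^{-1}$ at $a'$, and $1$ elsewhere. For a non-zero translation $t\in V$, we have $e_{0,t}(g_i)=y_ity_i^{-1}t^{-1}\in Z'$. Since $\Gamma$ is doubly transitive, $Z'$ contains all the $e_{a,a'}(g_i)$.

We have $n\geq3$. For distinct $a,a',a''$, the commutator $[e_{a,a'}(g_i),e_{a,a''}(g_j)]$ has coordinate $[g_i,g_j]$ at $a$ and $1$ elsewhere. The group $B$ surjects onto each coordinate, so conjugating by $B$ shows that $[H,H]^X\subset Z'$. Finally, $B/[H,H]^X$ is the kernel of the product map $(H^{\ab})^X\to H^{\ab}$, which is generated by the $e_{a,a'}(g_i)$. Hence $B\subset Z'$ and $Z'=Z$.
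\end{proof}

\subsubsection*{\bf Definition of the field $K$}
Let $\rho:G_S\to E$ be a surjection given by Theorem \ref{thm:main}. Let $K$ and $L$ be the fixed fields of $B\rtimes C$ and $B$. Then $[K:K_0]=n$, $\Gal(L/K_0)=\Gamma$ and $K=L^C$. Since $C$ fixes $0\in X$, the map
\[
\pi:H^X\rtimes C\longrightarrow H,\qquad((h_a)_a,\gamma)\longmapsto h_0
\]
is a homomorphism. Its restriction to $B\rtimes C$ is surjective, and so it defines an $H$-extension $K_H/K$.

By \eqref{eq:localgroups}, the inertia and decomposition groups of $\rho$ at $v_i$ are simultaneous conjugates of $V$ and $\Gamma\times\langle\beta_i\rangle$ by an element of $H^X\rtimes V$. As $V$ normalizes these two groups, we can write
\[
\rho(I_{v_i})=yVy^{-1},\qquad\rho(G_{v_i})=y(\Gamma\times\langle\beta_i\rangle)y^{-1}
\]
for some $y\in H^X$ depending on $i$. The first group acts simply transitively on $X=E/(B\rtimes C)$. So $v_i$ is totally ramified in $K$, and the place $\mathfrak p_i$ of $K$ above it is unramified in $K_H$. The decomposition group of $\mathfrak p_i$ in $H$ is $\pi(y(C\times\langle\beta_i\rangle)y^{-1})$, which is a conjugate of $\langle b_i\rangle$.

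It follows that $K$ has constant field $\F_q$ and that $\mathfrak p_0$ is rational. The extension $K_H/K$ is unramified everywhere, and $\mathfrak p_0$ splits completely in it. We thus have a surjection $\T(K,\{\mathfrak p_0\})\to H$. Let $\OO_K$ and $\OO_L$ be the integral closures of $\F_q[x]$ in $K$ and $L$. Then $\Pic(\OO_K)\simeq\Pic^0(K)$, and the map on abelianizations is the Artin map
\begin{equation}\label{eq:artin}
\Pic(\OO_K)\otimes\ZZ_p\longrightarrow H^{\ab}.
\end{equation}

\subsubsection*{\bf Determination of the class group}

\begin{lem}\label{lem:rank}
We have $\dim(\Pic(\OO_K)\otimes\F_p)\leq d$.
\end{lem}
\begin{proof}
Put $N=\Pic(\OO_L)\otimes\F_p$. Since $[L:K]=n-1$ is prime to $p$, extension of ideals embeds $\Pic(\OO_K)\otimes\F_p$ into $N^C$. We will show that $\dim N^C\leq d$.

Let $L'/L$ be the class field with group $N$. It is unramified, and the place above $v_0$ splits completely in it. It is Galois over $K_0$, and a decomposition group at $v_0$ maps isomorphically onto $\Gamma$. Using this subgroup, we write $\Gal(L'/K_0)=N\rtimes\Gamma$.

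Let $1\leq i\leq d$. A decomposition group at $v_i$ surjects onto $\Gamma$. By the Schur--Zassenhaus theorem, it contains a subgroup of order $n-1$, and this subgroup is conjugate to $C$. So we can choose a decomposition group at $v_i$ which contains $C$. Its inertia subgroup maps isomorphically onto $V$, and hence is the graph of a cocycle $\xi_i:V\to N$. Since $C$ normalizes this graph, $\xi_i$ is $C$-equivariant. Let $\F_p[X]^0$ be the submodule of degree zero in the permutation module. Then
\[
\F_p[X]^0\longrightarrow N,\qquad[t]-[0]\longmapsto\xi_i(t)
\]
is $\Gamma$-equivariant. Let $N'$ be the sum of the images of these $d$ maps.

Let $\mathfrak a_V$ be the augmentation ideal of $\F_p[V]$, and put $N''=N'+\mathfrak a_VN$. The subgroup $N''\rtimes V$ is normal and contains all inertia groups. So $(N/N'')\rtimes C$ is the Galois group of a constant field extension of $K_0$. The rational place $v_0$ is inert in this extension, and its decomposition group is $C$. Hence $N=N''$. Since $\mathfrak a_V$ is nilpotent, we have $N=N'$.

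Taking $C$-invariants is exact. The group $C$ has two orbits on $X$, so $(\F_p[X]^0)^C$ has dimension one. Therefore $\dim N^C\leq d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:classgroup}]
It remains to show that \eqref{eq:artin} is injective. For $1\leq i\leq d$, the ideal $\mathfrak p_i^n$ is generated by the irreducible polynomial which defines $v_i$. So the class of $\mathfrak p_i$ lies in $\Pic(\OO_K)[n]$. Its image generates the same subgroup of $H^{\ab}$ as $b_i$. Hence \eqref{eq:artin} maps $\Pic(\OO_K)[n]$ onto $H^{\ab}[n]$, which has order $n^d$. By Lemma \ref{lem:rank}, $\Pic(\OO_K)[n]$ has order at most $n^d$. So the kernel of \eqref{eq:artin} contains no element of order $p$, and it is trivial.
\end{proof}

\subsection{Construction of $p$-class field towers}

\begin{thm}\label{thm:approx}
Let $\FF$ be the free pro-$p$ group on $x_1,\ldots,x_d$, and let $s\geq1$. Let $\GG$ be the quotient of $\FF$ by relations $r_1,\ldots,r_{d+s-1}$, where $r_1,\ldots,r_d\in\FF^n[\FF,\FF]$. For every $q$ and every $m\geq1$, there are a separable extension $K/\F_q(x)$ of degree $n$ with constant field $\F_q$ and a set $\Sigma$ of $s$ places of $K$, one of which is rational, such that
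\[
\T(K,\Sigma)/\T(K,\Sigma)_{(m)}\simeq\GG/\GG_{(m)}.
\]
\end{thm}
\begin{proof}
For a sufficiently large integer $e$, replacing $r_i$ by $r_ix_i^{p^e}$ for $1\leq i\leq d$ does not change $\GG/\GG_{(m)}$, and makes the images of $r_1,\ldots,r_d$ in $\FF^{\ab}=\ZZ_p^d$ linearly independent. So we may assume that these images span a lattice $\Lambda\subset n\ZZ_p^d$ of rank $d$. We may then increase $m$, and assume that the image $p^{m-1}\ZZ_p^d$ of $\FF_{(m)}$ is contained in $p\Lambda$.

Let $R_0$ be the normal closure of $r_1,\ldots,r_d$, and put $H=\FF/R_0\FF_{(m)}$. This is a finite $p$-group with $H^{\ab}=\ZZ_p^d/\Lambda$. Take $K$ and $\mathfrak p_0$ as in Proposition \ref{pro:classgroup}, and put $\T=\T(K,\{\mathfrak p_0\})$. We lift $\FF\to H$ to a homomorphism $\FF\to\T$. It is surjective, because $\T^{\ab}=H^{\ab}$. Its kernel $R_1$ is contained in $R_0\FF_{(m)}$ and has image $\Lambda$ in $\FF^{\ab}$.

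Put $\overline{\FF}=\FF/\FF_{(m)}$, and let $\overline R_1\subset\overline R_0$ be the images of $R_1$ and $R_0$ in $\overline{\FF}$. By the choice of $m$, there is a surjection
\[
\overline R_0/\overline R_0^{\,p}[\overline R_0,\overline{\FF}]\longrightarrow\Lambda/p\Lambda.
\]
The source is spanned by $r_1,\ldots,r_d$ and the target has dimension $d$, so this is an isomorphism. Since $\overline R_1$ surjects onto $\Lambda/p\Lambda$, we have $\overline R_0=\overline R_1\overline R_0^{\,p}[\overline R_0,\overline{\FF}]$. As $\overline R_1$ is normal in the finite $p$-group $\overline{\FF}$, this implies $\overline R_1=\overline R_0$. Therefore $\T/\T_{(m)}=H$.

By the Chebotarev density theorem, there are $s-1$ distinct places of $K$, different from $\mathfrak p_0$, whose Frobenius classes in $H$ are the classes of $r_{d+1},\ldots,r_{d+s-1}$. Let $\Sigma$ consist of these places and $\mathfrak p_0$. Then $\T(K,\Sigma)$ is the quotient of $\T$ by the normal closure of their Frobenius elements. So $\T(K,\Sigma)/\T(K,\Sigma)_{(m)}$ is the quotient of $H$ by $r_{d+1},\ldots,r_{d+s-1}$, which is $\GG/\GG_{(m)}$.
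\end{proof}

\begin{thm}\label{thm:finite}
Let $H$ be a finite $p$-group and let $s\geq1$. If $p=2$, assume that $d(H)\geq8$, or that $H^{\ab}$ has fewer than $s$ cyclic factors of order $2$. Then the conditions $(1)$, $(2)$ and $(3)$ of Theorem \ref{intro D} are equivalent.
\end{thm}
\begin{proof}
Clearly (3) implies (1), and (1) implies (2) by Proposition \ref{pro:shafarevich}. Assume (2), and put $d=d(H)$. By adding trivial relations to a minimal presentation, we write $H$ as the quotient of a free pro-$p$ group $\FF$ of rank $d$ by $d+s-1$ relations in $\FF^p[\FF,\FF]$. If $p$ is odd, this presentation satisfies the hypothesis of Theorem \ref{thm:approx}.

Let $p=2$, and let $e\leq d$ be the number of cyclic factors of order $2$ of $H^{\ab}$. If $d\geq8$, the Golod--Shafarevich inequality $r(H)>d^2/4$ (see \cite[Chapter III, \S9]{NSW}) gives $s-1\geq r(H)-d>d$. Hence $e\leq s-1$ under either of our assumptions. The relations span a subspace of dimension $e$ in the $\F_2$-vector space $\FF^2[\FF,\FF]/\FF^4[\FF,\FF]$. We choose $e$ relations which form a basis of this subspace, and we multiply each of the others by a suitable product of them. This gives a presentation of $H$ in which $d+s-1-e\geq d$ relations lie in $\FF^4[\FF,\FF]$. So Theorem \ref{thm:approx} applies in this case too.

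Take $m\geq2$ with $H_{(m-1)}=1$. By Theorem \ref{thm:approx}, there is a pair $(K,\Sigma)$ of the kind required in (3) such that $\T=\T(K,\Sigma)$ satisfies $\T/\T_{(m)}\simeq H$. Then $\T_{(m-1)}=\T_{(m)}$, so the series $\T_{(j)}$ is constant for $j\geq m-1$. Its intersection is trivial, since $\T$ is a pro-$p$ group. Hence $\T_{(m)}=1$ and $\T\simeq H$.
\end{proof}

\end{document}
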